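\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\fbar}{\overline{\mathbb{F}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nm}{Nm}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\mend}{End}
\DeclareMathOperator{\frob}{Frob}

\title{Determinants of Subquotients of $A[\ell]$ via Hecke Characters}
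\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$. Larson and Vaintrob proved that, once $\ell$ is large in terms of $K$ and $g$, the determinant of any subquotient of $A[\ell]\otimes\fbar_\ell$ agrees up to bounded powers with a character attached to a CM type. We give a short proof of their theorem, with all of its numerical bounds and with an effective exceptional set.

We lift one fixed power of the determinant to a Hecke character. An elementary lemma on roots of unity then shows that this character takes values in the field of its infinity type, and the CM type and the exponents can be read off from it.
\end{abstract}

\section{Introduction}

Fix a number field $K$ and an integer $g\ge 1$, and let $A/K$ be an abelian variety of dimension $g$. A \emph{mod-$\ell$ associated character of degree $d$} of $A$ is a character
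\[\psi=\det W\colon G_K\to\fbar_\ell^\times,\]
where $W$ is a $d$-dimensional subquotient of the Galois module $A[\ell]\otimes\fbar_\ell$. The problem is to describe these characters for all $\ell$ outside a finite set which does not depend on $A$.

For a single elliptic curve, such characters were analyzed by Serre \cite{serre} on the way to the Open Image Theorem. Results uniform in the curve were obtained by Mazur \cite{mazur} over $\qq$ and by Momose \cite{momose} over number fields; for explicit forms of Momose's theorem, see David \cite{david} and Banwait--Derickx \cite{bd}. In arbitrary dimension the problem was solved by Larson and Vaintrob \cite{lv}, and theirs is the only proof we know of. (Rasmussen and Tamagawa \cite{rt} use the same local tools when all constituents of $A[\ell]$ are powers of the cyclotomic character.) The purpose of this paper is to give a simpler proof.

\medskip

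To state the theorem, recall that a CM type $(F,\Phi)$ determines a number field $K_{F,\Phi}$ and an $\ell$-adic character $\psi_{F,\Phi}$ of its Galois group. This character is defined modulo the group $\mu_F$ of roots of unity in $F$. The definitions are reviewed in Section~\ref{sec:cm}.

\begin{ithm}[Larson--Vaintrob; Section~\ref{sec:proof}]\label{main}
There are a finite set of primes $S_{K,g}$, depending only on $K$ and $g$, and an integer $0<c_g<12^{4g^2}$, depending only on $g$, with the following property. Let $\ell\notin S_{K,g}$, and let $\psi_0$ be a mod-$\ell$ associated character of degree $d$ of a $g$-dimensional abelian variety over $K$. Then one can find a field $F$ which is $\qq$ or a CM field, a primitive balanced representation $\Phi\colon F\to\mend(K^m)$ with $K\supset K_{F,\Phi}$, and integers $a$ and $e,N\geq 1$ with
\[0\le a\le d,\qquad m=\tfrac12\,ae\,[F:\qq],\qquad e\,[F:\qq]\le\binom{2g}{d},\qquad \phi(N)\le\binom{2g}{d},\]
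such that one of the characters $\psi\in\{\psi_0,\ \cyc_\ell^d\otimes\psi_0^{-1}\}$ satisfies
\[\psi^{ew}\equiv\psi_{F,\Phi}^{w}\pmod\ell,\qquad w=\frac{\lcm(N,c_g)}{\gcd(e,c_g)}.\]
\end{ithm}

As in \cite{lv}, our set $S_{K,g}$ is effectively computable. Our $w$ is divisible by $|\mu_F|$, so the congruence is an equality of $\fbar_\ell^\times$-valued characters, with no ambiguity by roots of unity.

Throughout the paper we put
\[c=\lcm\{k\ge1:\phi(k)\le 2g\},\]
so that $c=12,120,2520$ for $g=1,2,3$. We deduce Theorem~\ref{main}, with $c_g=c^2$, from the following statement.

\begin{ithm}[Propositions~\ref{lift} and~\ref{structure}]\label{hecke}
For $\ell\notin S_{K,g}$ and $\psi_0$ as above, $\psi_0^c$ is the reduction of an algebraic Hecke character $\chi$ of conductor one. The values of $\chi$ lie in the field of definition $F$ of its infinity type. The order $e$ of $\chi$ as a homomorphism to $F^\times/F^{\times c}$ satisfies $e\,[F:\qq]\le\binom{2g}{d}$.
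\end{ithm}

The constant actually used in \cite{lv} is $c$ (see \cite[\S7.1]{lv}). One further paragraph shows that we may also take $c_g=c$, with an explicit $N$ (Theorem~\ref{sharp}). In particular, the integer $N$ disappears from the first corollary of \cite[\S5.4]{lv}:

\begin{icor}[Corollary~\ref{nocm}]
If $K$ has no CM subfield and $\ell\notin S_{K,g}$, then $\psi_0^c=\cyc_\ell^{ac/2}$ for some integer $0\le a\le 2d$.
\end{icor}

Let us compare the two proofs. Both rest on theorems of Grothendieck and Raynaud, stated in Section~\ref{sec:inputs}, and on classical algebraic number theory. Both follow Serre and Momose in turning congruences at a few small primes into equalities. From \cite[\S5.2]{lv} we also keep two ideas: testing at one prime of degree one in each ideal class, and bounding $e$ by taking a norm down to $F$. We use the definitions of \cite{lv}, but none of its results.

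The difference lies in the treatment of roots of unity. In \cite{lv}, the Frobenius values are identified only after being raised to a power involving the class group. The argument then divides the infinity type by a common factor and bounds orders in a class group modulo Weil elements. Next it passes to an unramified extension of $K$, where a leftover character of finite order is bounded by computing degrees in a tower of fields. Finally it rescales the type in order to return to $K$.

Here these steps are replaced by Lemma~\ref{roots}, which says that a root of unity obtained by multiplying and dividing algebraic numbers of degree at most $2g$, all prime to $c$, has order dividing $c$. This removes the class number from the exponent at once. There is then no leftover character to bound and no extension of $K$, and $e$ is just the order of a homomorphism. Moreover, the type is seen to be balanced from a single Frobenius value, without the geometry of the unit lattice. Inertia is bounded using its characteristic polynomial, without the groups $\mathrm{Sp}_{2g}(\mathbb F_p)$.

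Lifting mod-$\ell$ characters to Hecke characters is an idea of Serre \cite[\S3]{serre}; an effective version with bounded conductor appears in Alp\"oge \cite{alpoge}. The proof of Lemma~\ref{roots} is a valuation argument in the tradition of Minkowski and Serre (compare \cite{sz}). A special case for $g=1$ occurs in \cite[\S2]{bd}, and roots of unity which are quotients of two roots of a polynomial are studied in \cite{dubickas}.

\medskip

Section~\ref{sec:alg} contains the definitions and the lemma on roots of unity. Section~\ref{sec:local} gives the two local properties of associated characters that we need. Theorems~\ref{main} and~\ref{hecke} are proved in Section~\ref{sec:global}. Section~\ref{sec:constant}, which is not needed for either of them, lowers the constant from $c^2$ to $c$.

\medskip

\emph{Notation Conventions:} We regard $\qbar$ as a subfield of $\cc$ and fix an embedding $\qbar\hookrightarrow\qbar_\ell$; the sign $\equiv$ means equality in the residue field $\fbar_\ell$. A \emph{valuation above} a prime $q$ is a valuation $\nu$ on $\qbar$ with $\nu(q)=1$. The class number, discriminant and group of fractional ideals of $K$ are $h$, $\Delta_K$ and $J_K$. Frobenius elements are arithmetic, and the local reciprocity maps $\rec_v$ send uniformizers to them. Note that $12\mid c$, and that a prime power $q^j$ divides $c$ exactly when $\phi(q^j)\le2g$.

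\section{Algebraic Characters and Roots of Unity}\label{sec:alg}

\subsection{Types and Their Fields}

Let $\Gamma$ be the set of embeddings $K\hookrightarrow\qbar$. A \emph{type} is an element $n=\sum n(\sigma)\sigma$ of $\zz[\Gamma]$. We put $\one=\sum\sigma$, and $x^n=\prod\sigma(x)^{n(\sigma)}$ for $x\in K^\times$. The group $G_\qq$ acts on types by composition, and $\tau(x^n)=x^{\tau n}$.

\begin{defi}
We write $F_n$ for the fixed field of the stabilizer of $n$. We call $n$ \emph{balanced of weight $k$} if $n+\iota n=k\one$ for every complex conjugation $\iota\in G_\qq$. A \emph{Hecke character of type $n$} (always of conductor one) is a homomorphism $\chi\colon J_K\to\qbar^\times$ with $\chi((x))=x^n$ for all $x\in K^\times$.
\end{defi}

The field $F_n$ contains every $x^n$, and lies in the Galois closure of $K$.

\begin{lm}\label{oneprime}
Let $v$ be a prime of $K$ of degree one over $p\nmid\Delta_K$, and write $v^h=(x)$. For each $\sigma\in\Gamma$ there is a valuation $\nu_\sigma$ above $p$ such that $\nu_\sigma(x^n)=h\,n(\sigma)$ for all types $n$. Consequently $x^n$ determines $n$, and $\qq(x^n)=F_n$.
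\end{lm}
\begin{proof}
Choose $\nu_\sigma$ with $\nu_\sigma\circ\sigma=\ord_v$. Since $K_v=\qq_p$, no other embedding $\sigma'$ pulls $\nu_\sigma$ back to $v$, so $\nu_\sigma(\sigma'x)=0$. This gives the formula. It follows that $\tau\in G_\qq$ fixes $x^n$ only if it fixes $n$.
\end{proof}

\begin{lm}\label{cmfield}
If $n$ is balanced, then $F_n$ is $\qq$ or a CM field.
\end{lm}
\begin{proof}
The type $\iota n=k\one-n$ is independent of $\iota$ and has the same stabilizer as $n$. So all complex conjugations preserve $F_n$ and induce the same automorphism of it. If this automorphism is nontrivial, $F_n$ is CM. Otherwise $2n=k\one$, and $F_n=\qq$.
\end{proof}

\subsection{\boldmath The Field $K_{F,\Phi}$ and the Character $\psi_{F,\Phi}$}\label{sec:cm}

We recall the definitions of \cite[\S\S2.3, 3.3]{lv}. Let $F\subset\qbar$ be $\qq$ or a CM field. A representation $\Phi\colon F\to\mend(K^m)$ is the same as an $F\otimes_\qq K$-module of dimension $m$ over $K$. The $F$-linear determinant of $x\in K^\times$ on this module is $\theta(x)=x^S$ for some type $S$. One calls $\Phi$ \emph{balanced} if $S$ is. We call $\Phi$ \emph{primitive} if the values of $\theta$ generate $F$, that is, if $F=F_S$; this is how $F$ is chosen in \cite[\S5.2]{lv}, and it means that $\Phi$ is not induced from a smaller field.

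\begin{lm}\label{module}
Let $S$ be a balanced type of weight $k$ with nonnegative coefficients, and let $F=F_S$. Then $S$ comes from a primitive balanced $\Phi$ with $m=\frac12k[F:\qq]$.
\end{lm}
\begin{proof}
The simple $F\otimes K$-modules correspond to the orbits of $G_F$ on $\Gamma$, and the type of such a module is the sum of its orbit. As $S$ is constant on orbits, it is the type of a direct sum $\Phi$ of simple modules. Finally $\dim_F\Phi=\sum S(\sigma)=\frac12k[K:\qq]$, which gives $m$.
\end{proof}

The map $\theta$ extends to ideals: if $\fa^h=(x)$, then $\theta(\fa)$ is the ideal of $F$ whose $h$th power is $(x^S)$. A \emph{Weil element} is a $\beta\in F^\times$ with $\beta\bar\beta\in\qq$. By Kronecker's theorem, a Weil generator of an ideal is unique up to $\mu_F$.

For balanced $\Phi$, write $\theta=\theta_0\circ\nm_{K/F'}$ with $F'\subset K$ minimal. Then $K_{F,\Phi}$ is the unramified abelian extension of $F'$ belonging to the group of ideals whose image under $\theta_0$ has a Weil generator. Functoriality of the Artin map gives
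\begin{equation}\label{criterion}
K\supset K_{F,\Phi}\iff\theta(\fa)\text{ has a Weil generator $\beta(\fa)$ for every }\fa\in J_K.
\end{equation}
In this case $\psi_{F,\Phi}\colon G_K\to\qbar_\ell^\times/\mu_F$ is the character which sends an id\`ele $z$ with ideal $\fa$ to $\beta(\fa)\,\theta(z_\ell)^{-1}$, where $\theta$ is extended to $(K\otimes\qq_\ell)^\times$ by continuity. All we use is that it is unramified at primes $v\nmid\ell$, and sends $\frob_v$ to $\beta(v)$.

\subsection{Roots of Unity}

\begin{defi}
Let $\Lambda\subset\qbar^\times$ be the subgroup generated by the algebraic numbers of degree at most $2g$ which are units at all places dividing $c$. It is stable under $G_\qq$.
\end{defi}

\begin{lm}\label{roots}
Every root of unity in $\Lambda$ has order dividing $c$.
\end{lm}
\begin{proof}
Let $\nu$ be a valuation above a prime $q$, and consider the multiplicative group
\[U_\nu=\left\{u\in\qbar:\nu(u-1)\ge \tfrac1{2g}\right\}.\]
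We claim that
\begin{equation}\label{near}
\text{for each $\lambda\in\Lambda$ there is an $M\geq 1$ prime to $q$ with }\lambda^M\in q^\zz U_\nu.
\end{equation}
We may assume that $\lambda$ is one of the generators. Let $r\le2g$ be the ramification index of $\nu$ in $\qq(\lambda)$. If $\nu(\lambda)=0$, take $M$ to be the order of $\lambda$ in the residue field; then $\nu(\lambda^M-1)\ge1/r$. If $\nu(\lambda)\ne0$, then $q\nmid c$, so $q>2g\ge r$, and we apply the previous case to $\lambda^r/q^{r\nu(\lambda)}$. This proves \eqref{near}.

Now if $\Lambda$ contains a root of unity of order $q^j>1$, then by \eqref{near} so does $U_\nu$. Such a root $\xi$ has $\nu(\xi-1)=1/\phi(q^j)$. Hence $\phi(q^j)\le2g$, and $q^j\mid c$.
\end{proof}

\section{Associated Characters: Local Behavior}\label{sec:local}

In this section $\psi$ is a mod-$\ell$ associated character of degree $d$ of $A$, so that $1\le d\le 2g$.

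\subsection{The Theorems of Grothendieck and Raynaud}\label{sec:inputs}

Let $L$ be a finite extension of $\qq_p$, with inertia group $I_L$, uniformizer $\varpi$ and residue field of order $Q$. Let $B/L$ be an abelian variety.

\begin{thm}[Grothendieck {\cite[3.5, 3.6, 4.3, 4.4]{sga}}]\label{groth}
Let $r\ne p$ be a prime, and let $G_L$ act on the Tate module $T_rB$.
\begin{enumerate}
\item The characteristic polynomial of an element of $I_L$ has integer coefficients, and its roots are roots of unity.
\item The characteristic polynomial of any lift of Frobenius has integer coefficients. For each of its roots there is a $k\in\{0,1,2\}$ such that all conjugates of the root have absolute value $Q^{k/2}$.
\item If $I_L$ acts unipotently, then $B$ has semistable reduction.
\end{enumerate}
\end{thm}

The fundamental character $\omega_{L,s}\colon I_L\to\fbar_p^\times$ sends $\tau$ to the reduction of $\tau(z)/z$, where $z^{p^s-1}=\varpi$. If $f\mid s$, then $\omega_{L,f}=\omega_{L,s}^{1+p^f+\dots+p^{s-f}}$.

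\begin{thm}[Raynaud {\cite[3.4.4]{raynaud}}, with {\cite[2.2.3, 5.6]{sga}}]\label{ray}
If $B$ is semistable, then each composition factor of $B[p]\otimes\fbar_p$ under $I_L$ is a character $\omega_{L,s}^{k_0+k_1p+\dots+k_{s-1}p^{s-1}}$, where the $k_i$ lie between $0$ and the ramification index of $L/\qq_p$.
\end{thm}

Raynaud proves this for generic fibers of finite flat group schemes, and by the cited results of Grothendieck, $B[p]$ has such a submodule with unramified quotient. By repeating the $k_i$ periodically, we may replace $s$ with any multiple.

\subsection{Frobenius Elements}

\begin{lm}\label{frob}
Let $v$ be a prime of $K$ of degree one over $p\nmid c\ell$, and let $\pi\in G_K$ be a Frobenius element at $v$. Then $\psi(\pi)\equiv\alpha$ for an algebraic integer $\alpha$ such that, for some integer $0\le a\le2d$,
\begin{equation}\label{weil}
\alpha\in\Lambda,\qquad[\qq(\alpha):\qq]\le\binom{2g}{d},\qquad|\tau\alpha|=p^{a/2}\ \text{ for all }\tau\in G_\qq.
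\end{equation}
\end{lm}
\begin{proof}
The value $\psi(\pi)$ is the reduction of a product $\alpha$ of $d$ of the $2g$ eigenvalues of $\pi$ on $T_\ell A$. By Theorem~\ref{groth}(2), these eigenvalues are algebraic integers of degree at most $2g$ dividing $p^2$, so they lie in $\Lambda$. The same theorem gives the absolute values, and shows that each conjugate of $\alpha$ is one of the $\binom{2g}{d}$ such products.
\end{proof}

\subsection{Inertia Groups}

A root of unity of degree at most $2g$ has order dividing $c$. So by Theorem~\ref{groth}(1),
\begin{equation}\label{unip}
\tau^c\text{ is unipotent on $T_rA$ whenever $\tau$ lies in an inertia group $I_v$ with $v\nmid r$.}
\end{equation}
Taking $r=\ell$, we see that $\psi^c$ is unramified at the primes not dividing $\ell$. We therefore view it also as a character of the ideals prime to $\ell$.

\begin{lm}\label{inertia}
Suppose that $\ell>2gc+1$ and $\ell\nmid\Delta_K$. Then there is a type $n$ with $0\le n(\sigma)\le cd$ such that $\psi^c((x))\equiv x^n$ for all $x\in K^\times$ prime to $\ell$.
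\end{lm}
\begin{proof}
Let $v\mid\ell$ have residue degree $f$, and put $L=K_v(\ell^{1/c})$. The wild inertia group at $v$ acts on $T_2A$ through a finite $\ell$-group. By \eqref{unip} this group is killed by $c$, so it is trivial. In the tame quotient of $I_v$, the image of $I_L$ consists of $c$th powers. Hence $I_L$ acts unipotently, and $A$ is semistable over $L$.

The restriction of $\psi$ to $I_L$ is thus a product of $d$ characters as in Theorem~\ref{ray}. So for some multiple $s$ of $f$ it equals $\omega_{L,s}^k$, where $k=\sum_{i<s}k_i\ell^i$ and $0\le k_i\le cd<\ell-1$. For $\tau\in I_v$ we have $\tau^c\in I_L$, and $\omega_{L,s}(\tau^c)=\omega_{K_v,s}(\tau)$ by definition. Therefore $\psi^c|_{I_v}=\omega_{K_v,s}^k$.

On the other hand, local class field theory gives $\psi^c|_{I_v}=\omega_{K_v,f}^j$ for some $0\le j<\ell^f-1$, and $\omega_{K_v,f}(\rec_vu)\equiv u^{-1}$ for units $u$ \cite[\S1.5]{serre}. The integers $k$ and $j(1+\ell^f+\dots+\ell^{s-f})$ lie in $[0,\ell^s-1)$ and agree modulo $\ell^s-1$, so they are equal. Thus $j=\sum_{i<f}k_i\ell^i$, and
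\[\psi^c(\rec_vu)\equiv\prod_{i<f}\big(u^{\ell^i}\big)^{-k_i}.\]
The maps $u\mapsto u^{\ell^i}$ are the reductions of the $f$ embeddings $\sigma\in\Gamma$ which induce $v$; let $n(\sigma)$ be the corresponding $k_i$. As $c$ is even, $\psi^c$ is trivial at the infinite places. The lemma now follows from the reciprocity law $\prod_v\psi^c(\rec_vx)=1$.
\end{proof}

\section{Associated Characters: Global Behavior}\label{sec:global}

Fix a finite set $T$ of primes of $K$ which meets every ideal class, and such that each $v\in T$ has degree one over a prime $p_v\nmid c\Delta_K$. Such a set exists by the Chebotarev density theorem.

\subsection{\boldmath The Character $\chi$}

\begin{defi}
A Hecke character $\chi$ of type $n$ is \emph{$d$-admissible} if $0\le n(\sigma)\le cd$ for all $\sigma$, and if for each $v\in T$ we have $\chi(v)=\alpha_v^c$ for some $\alpha_v$ satisfying \eqref{weil} with $p=p_v$.
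\end{defi}

\begin{prop}\label{lift}
There is an effectively computable finite set $S_{K,g}$ such that, for $\ell\notin S_{K,g}$, the $c$th power of any mod-$\ell$ associated character $\psi$ of degree $d$ is the reduction of a $d$-admissible Hecke character.
\end{prop}
\begin{proof}
Put into $S_{K,g}$ the primes up to $2gc+1$, the prime divisors of $\Delta_K$, and the $p_v$. Let $\alpha_v$ (for $v\in T$) and $n$ be given by Lemmas~\ref{frob} and~\ref{inertia}. Computing $\psi^c((x))$ in two ways shows that every $T$-unit $x$ satisfies
\begin{equation}\label{relation}
x^n\equiv\prod_{v\in T}\alpha_v^{c\ord_v(x)}.
\end{equation}
Let $x$ run through a fixed finite set of generators of the $T$-units. The type $n$ has bounded coefficients, and the $\alpha_v$ are algebraic integers with bounded degree and bounded conjugates. So the difference of the two sides of \eqref{relation} lies in a computable finite subset of $\qbar$ depending only on $K$ and $g$. Add to $S_{K,g}$ the finitely many primes above which a nonzero element of this subset has positive valuation. Then \eqref{relation} is an equality for the generators, and hence for all $T$-units.

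This says exactly that the rules $\chi((x))=x^n$ for $x\in K^\times$ and $\chi(v)=\alpha_v^c$ for $v\in T$ define a homomorphism on $J_K$. It reduces to $\psi^c$ on $T$ and on the principal ideals prime to $\ell$, and so on all ideals prime to $\ell$.
\end{proof}

\subsection{\boldmath The Values of $\chi$}

Neither $A$ nor $\ell$ plays any role in this subsection.

\begin{prop}\label{structure}
Let $\chi$ be $d$-admissible of type $n$, and put $F=F_n$.
\begin{enumerate}
\item The type $n$ is balanced of weight $ac$, for an integer $0\le a\le2d$.
\item The values of $\chi$ lie in $F$.
\item Let $e$ be the order of the induced homomorphism $[\chi]\colon J_K\to F^\times/F^{\times c}$. Then $e\mid c$, the coefficients of $en/c$ are integers, and $e\,[F:\qq]\le\binom{2g}{d}$.
\end{enumerate}
\end{prop}
\begin{proof}
For $v\in T$, write $v^h=(x)$. Then
\begin{equation}\label{key}
\alpha_v^{ch}=x^n,
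\end{equation}
so $F\subset\qq(\alpha_v)$ by Lemma~\ref{oneprime}.

(1) For each complex conjugation $\iota$, \eqref{weil} and \eqref{key} give $x^{n+\iota n}=p_v^{ach}=x^{ac\one}$. Hence $n+\iota n=ac\one$ by Lemma~\ref{oneprime}.

(2) If $\tau\in G_F$, then $\tau(\alpha_v)/\alpha_v$ is a root of unity by \eqref{key}. It lies in $\Lambda$, so Lemma~\ref{roots} shows that $\tau$ fixes $\alpha_v^c=\chi(v)$. Thus $\chi$ takes values in $F$ on $T$. It also does so on principal ideals, and these together with $T$ generate $J_K$.

(3) Clearly $e\mid c$. Let $e_0$ be the common denominator of the coefficients of $n/c$. Then $[\chi]^{e_0}$ is trivial on principal ideals, so it factors through the class group; let $e_1$ be its order. A finite abelian group has an element whose order is its exponent, so we may choose $v\in T$ such that $[\chi](v)^{e_0}$ has order $e_1$.

The valuations $\nu_\sigma$ of Lemma~\ref{oneprime} satisfy $\nu_\sigma(\chi(v))=n(\sigma)$. They are integer-valued on $F^\times$, because $p_v$ is unramified in $F$. So the order of $[\chi](v)$ is a multiple of $e_0$, and hence equals $e_0e_1$. As $[\chi]^{e_0e_1}$ is trivial, this order is $e$. In particular $en/c$ is integral.

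Finally, put $D=[\qq(\alpha_v):F]$. Taking norms in $\chi(v)=\alpha_v^c$ gives
\[\chi(v)^D=\big(\nm_{\qq(\alpha_v)/F}\alpha_v\big)^c.\]
Hence $e\mid D$, and $e\,[F:\qq]\le[\qq(\alpha_v):\qq]\le\binom{2g}{d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

We take $c_g=c^2$. The integer $c$ is a product of at most $2g$ prime powers, each satisfying $q^j\le2\phi(q^j)\le4g\le4^g$. So $c_g\le4^{4g^2}<12^{4g^2}$.

Let $\chi$ be the lift of $\psi_0^c$ given by Proposition~\ref{lift}. Then $\nm^{cd}\chi^{-1}$ lifts the $c$th power of $\cyc_\ell^d\otimes\psi_0^{-1}$, and it is again $d$-admissible, as one sees by using $p_v^d/\alpha_v$. The weights of the two lifts add up to $2cd$. So for one of the two choices of $\psi$, the character $\psi^c$ has a $d$-admissible lift of weight $ac$ with $0\le a\le d$. We rename this lift $\chi$, and take $n$, $F$, $e$ from Proposition~\ref{structure}.

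The type $S=en/c$ is nonnegative and balanced of weight $ae$, and $F_S=F$. By Lemmas~\ref{cmfield} and~\ref{module}, $F$ is $\qq$ or a CM field, and $S$ comes from a primitive balanced $\Phi$ with $m=\frac12ae[F:\qq]$.

By the definition of $e$, for each $\fa\in J_K$ there is a $\beta=\beta(\fa)\in F^\times$ with
\begin{equation}\label{beta}
\beta(\fa)^c=\chi(\fa)^e.
\end{equation}
If $\fa^h=(x)$, then $\beta^{ch}=(x^S)^c$. This shows that $\beta$ generates $\theta(\fa)$. It also shows that $(\beta\bar\beta)^{ch}=\nm(\fa)^{aech}$, so $\beta\bar\beta=\nm(\fa)^{ae}$ and $\beta$ is a Weil element. By \eqref{criterion}, $K\supset K_{F,\Phi}$.

Put $N=e\,|\mu_F|$. Then $\phi(N)\le e\,\phi(|\mu_F|)\le e\,[F:\qq]\le\binom{2g}{d}$. Since $e\mid c$, the integer
\[w=\frac{\lcm(N,c^2)}{\gcd(e,c^2)}=\lcm\big(|\mu_F|,\,c^2/e\big)\]
is divisible by both $|\mu_F|$ and $c$. For every prime $v\nmid\ell$, equation \eqref{beta} now gives
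\begin{equation}\label{finish}
\psi^{ew}(\frob_v)\equiv\chi(v)^{ew/c}=\beta(v)^w=\psi_{F,\Phi}^w(\frob_v).
\end{equation}
As Frobenius elements are dense, $\psi^{ew}\equiv\psi_{F,\Phi}^w$. \qed

\section{\boldmath Lowering the Constant $c_g$}\label{sec:constant}

We keep the notation of Section~\ref{sec:proof}. By \eqref{beta}, the quotient $\chi(\fa)/\beta(\fa)^{c/e}$ lies in $\mu_F$. So we already have $\psi^c\equiv\psi_{F,\Phi}^{c/e}$ modulo $\mu_F$. To obtain an exact equality with the constant $c$, we return to the estimate \eqref{near}. Put
\[Z=\qq(\mu_F),\qquad N_1=|\mu_F|\cdot[F:Z].\]

\begin{thm}\label{sharp}
Theorem~\ref{main} holds with $c_g=c$ and $N=eN_1$.
\end{thm}
\begin{proof}
We have $\phi(N)\le e\,[F:Z]\,\phi(|\mu_F|)=e\,[F:\qq]$ and $w=\lcm(N_1,c/e)$. In view of \eqref{finish}, it suffices to prove that $\chi^{ew/c}=\beta^w$ on $J_K$. Both sides are homomorphisms and agree on principal ideals, because $w$ kills $\mu_F$. So let $v\in T$, and put $\alpha=\alpha_v$, $\beta=\beta(v)$ and $\zeta=\alpha^e/\beta$. Then $\zeta^c=1$, and we must show that $\zeta^w=1$.

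Let $q$ be a prime, and let $q^j$, $q^s$, $q^i$ be the exact powers of $q$ dividing the order of $\zeta$, $e$ and $|\mu_F|$ respectively. Assuming that $q^j\nmid c/e$ and $j>i$, we show that $q^j\mid N_1$. Since $\zeta^{c/e}\in F$, we have $i\ge1$. Since $q^{j+s}\nmid c$, we have $q^s\phi(q^j)>2g$.

Let $\nu$ be any valuation above $q$. As $q\mid c$, we have $\nu(\alpha)=0$. By \eqref{near}, after raising $\alpha$, $\beta$ and $\zeta$ to a common power prime to $q$, we may assume that $\alpha\in U_\nu$ and that $\zeta$ has order $q^j$. Every $q^s$th root of unity $\eta$ also lies in $U_\nu$, because $q^s\mid c$. Thus
\[\nu(\alpha^e-1)\ge\sum_\eta\nu(\alpha-\eta)\ge\frac{q^s}{2g}>\frac1{\phi(q^j)}=\nu(\zeta-1),\]
and so $\nu(\beta-1)=\nu(\alpha^e-\zeta)=1/\phi(q^j)$. It follows that $\phi(q^j)$ divides every ramification index of $F/\qq$ above $q$. The ramification index of $q$ in $Z$ is $\phi(q^i)$. Hence $q^{j-i}$ divides every ramification index of $F/Z$ above $q$, and therefore divides $[F:Z]$. So $q^j\mid N_1$.
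\end{proof}

\begin{rem}
When $g=d=1$, the bound $e\,[F:\qq]\le2$ forces $N\in\{2,4,6\}$. Thus $ew=12$, which is the exponent in Momose's theorem.
\end{rem}

\begin{cor}\label{nocm}
If $K$ has no CM subfield and $\ell\notin S_{K,g}$, then every mod-$\ell$ associated character $\psi_0$ of degree $d$ satisfies $\psi_0^c=\cyc_\ell^{ac/2}$ for some integer $0\le a\le2d$.
\end{cor}
\begin{proof}
It suffices to treat $\psi$. Embed $K$ in $\qbar$, and view $n$ as a function on $G_\qq$. Its stabilizer under right translation cuts out a subfield of $K$. For each complex conjugation $\iota$ we have $n(\tau\iota)=n(\tau\iota\tau^{-1}\cdot\tau)=ac-n(\tau)$. So the proof of Lemma~\ref{cmfield} shows that this subfield is CM unless $n$ is constant. Hence $n=\frac{ac}2\one$ and $F=\qq$.

Now $\chi/\nm^{ac/2}$ has finite order and rational values, so $\chi^2=\nm^{ac}$ and $e\le2$. Theorem~\ref{sharp} applies with $N_1=2$ and $w=c/e$, and gives $\psi^c\equiv\psi_{F,\Phi}^{c/e}\equiv\cyc_\ell^{ac/2}$.
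\end{proof}

\end{document}
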